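\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thnorm}[1]{\left\|#1\right\|_{\mathit{Th}}}
\newcommand{\onenorm}[1]{\left\|#1\right\|_{\ell^1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\eu}{eu}

\title{Thurston norm balls with many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider how many vertices the Thurston norm ball of a
  triangulated 3-manifold can have when the first Betti number is
  fixed. Answering a question of Lackenby and Yazdi, we show that there
  is no polynomial bound: there are closed hyperbolic 3-manifolds with
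  $b_1=2$, built from $t$ tetrahedra, whose norm balls have at least
  $t^{c\log t}$ vertices. The main step is to show that the
  $\ell^1$-norm on the first cohomology of any 2-complex of bounded
  valence is, after multiplication by a fixed constant, exactly the
  Thurston norm of a closed hyperbolic 3-manifold with linearly many
  tetrahedra.
\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold, presented by a
triangulation with $t$ tetrahedra. This paper concerns how intricate the
Thurston norm on $H^1(M;\R)$ can be as a function of $t$. Definitions
are recalled in Section~\ref{sec:norms}. Informally, the norm of an
integral class is the least value of $|\chi|$ among surfaces dual to it,
and Thurston showed that the unit ball is a polytope \cite{Thu86}.
Listing the vertices of this polytope describes the norm of all classes
at once. Cooper and Tillmann bounded the length of that list using
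normal surfaces:

\begin{theorem}[{\cite[Theorem 5]{CT}}]\label{thm:CT}
  If a closed orientable irreducible atoroidal 3-manifold has a
  simplicial triangulation with $t$ tetrahedra, then its Thurston norm
  ball has at most $2^{14t}$ vertices.
\end{theorem}

When $b_1$ is allowed to grow, there are simple examples where the total
number of faces is exponential in $t$ \cite{LY}. The case of bounded
$b_1$ is less clear, and it arises in the work of Lackenby and Yazdi
\cite{LY} on the complexity of knot genus. They bounded the number of
vertices by a polynomial in the norms of an integral basis. In general,
however, those norms are only bounded exponentially in $t$. They
therefore asked \cite[\S 1.2]{LY} whether there is a sequence of
triangulated 3-manifolds with bounded $b_1$ for which the number of
vertices of the norm ball grows faster than any polynomial in the number
of tetrahedra. We show that there is.

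\begin{theorem}\label{thm:main}
  Fix $b\geq 2$. For all sufficiently large $t$, there is a closed
  oriented hyperbolic 3-manifold $M$ with $b_1(M)=b$, triangulated with
  at most $t$ tetrahedra, whose Thurston norm ball has at least
  \[
    t^{(b-1)(\log_2 t)/65}
  \]
  vertices.
\end{theorem}

The hypothesis on $b$ is needed, since a 1-dimensional ball has only two
vertices. For bounded $b_1$, Lackenby and Yazdi proved that the norm
ball can be written down and certified in time polynomial in $t$ and the
\emph{unary} size of a basis of cocycles. By Cramer's rule there is
always a basis whose \emph{binary} size is polynomial in $t$, so
Theorem~\ref{thm:main} shows that their result does not extend to binary
input. A gap remains between Theorems~\ref{thm:CT} and \ref{thm:main},
and we do not determine the true rate of growth.

\subsection{Prescribing the norm}

The first cohomology of a finite 2-complex $Z$ carries the
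\emph{$\ell^1$-norm}, where $\onenorm{\phi}$ is the least value of
$\sum_e|z(e)|$ among cellular cocycles $z$ representing $\phi$. Say $Z$
has \emph{valence at most $D$} if at most $D$ ends of edges meet each
vertex, and the attaching paths of the 2-cells together run over each
edge at most $D$ times. Theorem~\ref{thm:main} rests on the following
construction.

\begin{theorem}\label{thm:realize}
  For each integer $D\geq1$ there is a constant $A_D$ with the following
  property. If $Z$ is a 2-complex of valence at most $D$ with $V$
  vertices, then there is a closed oriented hyperbolic 3-manifold $M$,
  triangulated with at most $A_DV$ tetrahedra, and a linear isomorphism
  $\iota\colon H^1(Z;\R)\to H^1(M;\R)$ such that
  \[
    \thnorm{\iota(\phi)}=2D\onenorm{\phi}
    \quad\text{for all $\phi\in H^1(Z;\R)$.}
  \]
\end{theorem}

The use of an $L^1$, or least-area, norm as a stand-in for the Thurston
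norm appears in the work of Brock and Dunfield \cite[\S 3]{BD}, who
showed that for the hyperbolic metric the ratio of the two lies between
$\pi$ and $2\pi$. To count vertices one needs an equality. The closest
earlier result of that kind is due to Sane \cite{Sane}. He realized as
Thurston norms a family of the intersection norms of surfaces, whose
dual balls were described in terms of Eulerian coorientations by
Cossarini and Dehornoy \cite{CD}. See \cite{Thu86,Cig} for other
realization results. What matters in Theorem~\ref{thm:realize} is that
the norm, the Betti number, and the number of tetrahedra are controlled
simultaneously.

\subsection{Proof highlights}

Computing the $\ell^1$-norm on the cohomology of a graph is a network
flow problem, and it contains the shortest path problem as a special
case. Carstensen \cite{Car} discovered that when the edge lengths of a
graph of size $n$ depend linearly on a parameter, the shortest path can
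change $n^{c\log n}$ times. Mulmuley and Shah \cite{MS} achieved this
with coefficients having only $O(\log^3 n)$ digits. This gives a plane
in the cohomology of a graph on which the $\ell^1$-ball has many
vertices. We make that plane the entire cohomology of a small 2-complex
by writing its defining equations in binary, and then apply
Theorem~\ref{thm:realize}.

To prove Theorem~\ref{thm:realize}, we replace each edge of $Z$ by a
thickened surface and each 2-cell by a solid torus. In the resulting
manifold $N$, cocycles on $Z$ become embedded surfaces, which bounds the
Thurston norm from above. Flows on $Z$ become flat circle bundles, whose
Euler classes give the matching bound from below. The main issue is to
close up $N$ without losing any of these bundles and without creating
new homology. We do this one vertex of $Z$ at a time. Although there can
be exponentially many flows, only boundedly many bundles are seen near a
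given vertex, and one piece of bounded size extends them all. Unwanted
homology is then removed by surgery along curves on which every one of
these bundles is trivial.

\section{The $\ell^1$ and Thurston norms}\label{sec:norms}

\subsection{Conventions}

Manifolds are oriented and triangulations are simplicial. Homology and
cohomology have real coefficients except where indicated. A \emph{graph}
is finite and connected, has at least one edge, and may have loops and
multiple edges. Its edges are oriented, and the \emph{degree} of a
vertex counts ends of edges. A \emph{2-complex} is obtained from a graph
by attaching finitely many 2-cells along closed edge paths of length at
least two; these paths may backtrack. A \emph{corner} of a piecewise
affine function on $\R$ is a point where it is not differentiable.

\subsection{The $\ell^1$-norm}

For a 1-cochain $z$ on a 2-complex $Z$, set $|z|_1=\sum_e|z(e)|$, so
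that $\onenorm{\phi}$ is the minimum of $|z|_1$ over cocycles in the
class $\phi$. A \emph{unit flow} is a cellular 1-cycle whose
coefficients all lie in $\{-1,0,1\}$. We need the following standard
fact.

\begin{lemma}\label{lem:dual}
  If $z$ is a 1-cocycle on $Z$, then $\onenorm{[z]}$ is the maximum of
  $\pair{z,x}$ over all unit flows $x$.
\end{lemma}

\begin{proof}
  The annihilator of the coboundaries is the space of cycles. By duality
  between $\ell^1$ and $\ell^\infty$, the norm $\onenorm{[z]}$ is thus
  the maximum of $\pair{z,x}$ over the polytope of real cycles with
  coefficients in $[-1,1]$. Suppose a point $x$ of this polytope is not
  integral, and consider the edges where its coefficient is not an
  integer. No vertex meets exactly one end of such an edge, so these
  edges contain an embedded circle $\gamma$. Both of
  $x\pm\epsilon\gamma$ lie in the polytope for small $\epsilon$. Hence
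  every extreme point is a unit flow.
\end{proof}

\subsection{The Thurston norm}

For a closed surface $F$, let $\chi_-(F)$ be the sum of $-\chi$ over the
components that are not spheres. For a closed 3-manifold $M$, we
identify $H^1(M)$ with $H_2(M)$. The Thurston norm of an integral class
is the least $\chi_-$ of an embedded surface representing it. This
extends to a seminorm on $H^1(M)$, and for hyperbolic $M$ it is a norm
whose unit ball is a polytope \cite{Thu86}.

Let $G=\Homeo^+(S^1)$ with the discrete topology. By a \emph{flat
bundle} we mean a circle bundle $\xi$ with structure group $G$, and
$\eu(\xi)$ denotes its Euler class. The Milnor--Wood inequality
\cite{Wood} says that $|\pair{\eu(\xi),[F]}|\leq\chi_-(F)$ for a flat
bundle over a closed surface $F$. By homogeneity and continuity, every
flat bundle $\xi$ over $M$ therefore satisfies
\begin{equation}\label{eq:MW}
  \pair{\eu(\xi),\alpha}\leq\thnorm{\alpha}
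  \quad\text{for all $\alpha\in H_2(M)$.}
\end{equation}

\section{Graphs with complicated norms}\label{sec:graphs}

The combinatorial input to Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:graphs}
  For each $m\geq1$, there is a graph $\Gamma_m$ with $O(2^{4m})$ edges,
  at least two vertices, and all degrees at most $6$, together with
  integral 1-cochains $a$ and $c$ with $|a|_1,|c|_1\leq2^{O(m^3)}$, such
  that the convex function
  \[
    f(\lambda)=\onenorm{[\lambda a+c]}
  \]
  has at least $2^{m^2}-1$ corners.
\end{theorem}

We deduce this from a form of the lower bound for parametric shortest
paths.

\begin{lemma}\label{lem:paths}
  For each $m\geq1$, there is a graph $\Theta$ with distinct vertices
  $s_-$ and $s_+$ and a family of 1-cochains $w_\lambda=\lambda w'+w''$
  such that:
  \begin{enumerate}[(a)]
  \item $\Theta$ has no directed cycles and at most $3\cdot2^{4m}$
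    edges. All degrees are at most $3$, and those of $s_\pm$ are at most
    $2$.
  \item The values of $w'$ and $w''$ are integers of size at most
    $2^{O(m^3)}$.
  \item For each integer $\lambda$ with $0\leq\lambda<2^{m^2}$, exactly
    one directed path from $s_-$ to $s_+$ minimizes $w_\lambda$. These
    $2^{m^2}$ paths are distinct.
  \end{enumerate}
\end{lemma}

Apart from the constants, Lemma~\ref{lem:paths} is due to Carstensen
\cite{Car} and Mulmuley and Shah \cite{MS}; see Gajjar and Radhakrishnan
\cite{GR} for a detailed account and a planar version. For completeness
we give a short variant of their recursion, after explaining how the
lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
  Let $\mu(\lambda)$ be the minimum of $w_\lambda$ over directed paths
  from $s_-$ to $s_+$. For each integer $j$ with $0\leq j<2^{m^2}-1$,
  the function $\mu$ has a corner in $(j,j+1)$. Otherwise, the path that
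  is optimal near $j$ would still be optimal at $j+1$, contrary to (c).

  Form $\Gamma_m$ from $\Theta$ by adding a parallel copy of each edge,
  with the same orientation, and two edges from $s_+$ to $s_-$. All
  degrees are now at most $6$. Let $Q$ be the number of new edges, and
  let $\Lambda$ be the least integer exceeding $2|w_\lambda|_1$ for all
  $\lambda\in[0,2^{m^2}]$. Define $a$ and $c$ by letting $\lambda a+c$
  equal $-w_\lambda$ on $\Theta$ and $\Lambda$ on each new edge. They
  have the required size.

  Call a unit flow \emph{full} if it has coefficient $1$ on every new
  edge. Given a chain $x$ with coefficient $1$ on the new edges, define
  a chain $y$ on $\Theta$ by $y(e)=x(e)+1$. Then $x$ is a unit flow
  exactly when $y$ has coefficients in $\{0,1,2\}$ and
  $\partial y=2(s_+-s_-)$. Since $\Theta$ has no directed cycles, this
  means exactly that $y$ is a sum of two directed paths from $s_-$ to
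  $s_+$. In particular, full flows exist.

  Let $\lambda\in[0,2^{m^2}]$. The value of $\lambda a+c$ on a full flow
  is at least $\Lambda Q-|w_\lambda|_1$. On any other unit flow it is at
  most $\Lambda(Q-1)+|w_\lambda|_1$, which is smaller. So the maximum in
  Lemma~\ref{lem:dual} occurs at a full flow, and
  \[
    f(\lambda)=\Lambda Q+\sum_{e\in\Theta}w_\lambda(e)-2\mu(\lambda).
  \]
  Thus $f$ has all the corners of $\mu$ found above.
\end{proof}

The idea behind Lemma~\ref{lem:paths} is to make the optimal path spell
out the digits of $\lambda$. To find a digit, the path computes all the
earlier digits twice, and the difference between the two costs supplies
the term that selects the new digit.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
  Set $n=2^m$ and $K=4n^{m+3}$, and let $u_h=n^{m-h}$ for
  $1\leq h\leq m$. For $0\leq h\leq m$, an \emph{$h$-sequence} is a list
  of integers $p=(p_0,\dots,p_{2^h-1})$ with
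  $0\leq p_0\leq n^2-(2^h-1)n$ whose \emph{steps} $p_i-p_{i-1}$ lie in
  $\{0,\dots,n-1\}$. All of its entries lie in $[0,n^2]$. For $h\geq1$,
  its first half $p'$ and second half $p''$ are $(h-1)$-sequences, and
  we write $r$ for the step between them. Put
  \[
    E_h(p)=\sum_{k=1}^h u_k\big(p_{2^{k-1}}^2-p_{2^{k-1}-1}^2\big).
  \]
  Since $p$ is nondecreasing and $u_k\leq n^{m-1}$, we have
  $0\leq E_h\leq n^{m+3}$. Define costs depending on $\lambda$ by
  $W_0=0$ and
  \begin{align*}
    W_h(p)&=K\big(W_{h-1}(p')+W_{h-1}(p'')\big)+T_h(p),\quad\text{where}\\
    T_h(p)&=E_{h-1}(p'')-E_{h-1}(p')+u_hr^2+(u_h-1-2\lambda)r.
  \end{align*}
  For $0\leq\lambda<n^m$ we have $|T_h|\leq n^{m+3}+3n^{m+1}<K/2$.

  Fix an integer $\lambda=\sum_{h=1}^m d_hu_h$ with digits
  $0\leq d_h<n$. Let $R_0$ be the empty list and let
  $R_h=(R_{h-1},d_h,R_{h-1})$. We claim that the $h$-sequences
  minimizing $W_h$ are exactly those whose list of steps is $R_h$,
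  whatever their first entry.

  This is clear for $h=0$, so suppose it holds for $h-1$. As $W_{h-1}$
  takes integer values and $|T_h|<K/2$, both halves of any minimizer of
  $W_h$ have steps $R_{h-1}$. Consider any $p$ with that property. Then
  $p''$ is obtained by adding $\sigma+r$ to each entry of $p'$, where
  $\sigma$ is the sum of $R_{h-1}$. For $k<h$, the entry of $R_{h-1}$ in
  position $2^{k-1}$ is $d_k$. Hence
  \[
    E_{h-1}(p'')-E_{h-1}(p')=2(\sigma+r)\lambda'
    \quad\text{where}\quad \lambda'=\sum_{k<h}d_ku_k.
  \]
  Writing $\lambda=\lambda'+d_hu_h+s$ with $0\leq s\leq u_h-1$, we get
  \[
    T_h(p)=2\sigma\lambda'+u_hr^2+(u_h-1-2d_hu_h-2s)r.
  \]
  This does not depend on $p_0$. Replacing $r$ by $r+1$ changes it by
  $2u_h(r+1-d_h)-1-2s$, which is negative for $r<d_h$ and positive for
  $r\geq d_h$. So the minimum occurs only at $r=d_h$, proving the claim.

  Now take the graph with vertices $(i,y)$, for integers $0\leq i<n$ and
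  $0\leq y\leq i(n-1)$, and an edge from $(i-1,y)$ to $(i,y+r)$ for each
  $0\leq r<n$. Add a sink, joined by an edge from each $(n-1,y)$. There
  are at most $n^4$ edges, and the directed paths from $(0,0)$ to the
  sink correspond to the $m$-sequences with $p_0=0$.

  Each $T_h$ is a sum of terms, one for each step, depending only on the
  position and the two endpoints of that step. Each term is affine in
  $\lambda$, with integer coefficients of size at most $K$. By
  induction, $W_m$ has the same form with coefficients of size at most
  $K+\dots+K^m=2^{O(m^3)}$. Use these terms as the values of
  $w_\lambda$, and give the edges into the sink the value $0$. Then (b)
  holds. So does (c), since $n^m=2^{m^2}$ and $R_m$ determines
  $\lambda$.

  Finally, we reduce the degrees. Replace a vertex with $i$ incoming and
  $o$ outgoing edges by a directed path on $i+o$ vertices, along which
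  $w_\lambda=0$. Attach one incoming edge to each of the first $i$
  vertices and one outgoing edge to each of the others. Let $s_-$ be the
  start of the path replacing $(0,0)$, and $s_+$ the end of the path
  replacing the sink. Directed paths and their costs are unchanged, and
  (a) now holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section we prove Theorem~\ref{thm:main} assuming
Theorem~\ref{thm:realize}. The graphs $\Gamma_m$ have large first Betti
number, and the next lemma cuts their cohomology down to the subspace we
care about.

\begin{lemma}\label{lem:cut}
  Let $\Gamma$ be a graph with $E$ edges and all degrees at most $7$.
  Let $a_1,\dots,a_b$ be integral 1-cochains with $|a_i|_1<2^k$, where
  $k\geq2$. Then there is a 2-complex $Z$ of valence at most $10$, with
  at most $(E+bk+1)^2$ vertices, and linear coordinates
  $H^1(Z)\cong\R^b$ in which the $\ell^1$-norm is a positive multiple of
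  \begin{equation}\label{eq:cut}
    \nu(\alpha_1,\dots,\alpha_b)=
    \Big\|\Big[\sum_i\alpha_ia_i\Big]\Big\|_{\ell^1}
    +(2^k-1)\sum_i|\alpha_i|.
  \end{equation}
  Here the first term is the norm on $H^1(\Gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $b-1$ copies of $\Gamma_m$, and connect them in a row by $b-2$
  edges with distinct endpoints. The resulting graph $\Gamma$ has
  degrees at most $7$. For $i<b$, let $a_i$ equal $a$ on the $i$th copy
  and vanish elsewhere. Let $a_b$ equal $c$ on every copy and vanish on
  the connecting edges. With $b$ fixed, Lemma~\ref{lem:cut} applies with
  $E=O(2^{4m})$ and $k=O(m^3)$. Theorem~\ref{thm:realize} then gives a
  closed hyperbolic manifold $M$ with $b_1(M)=b$ whose Thurston norm is
  a positive multiple of (\ref{eq:cut}). It has at most $B\cdot2^{8m}$
  tetrahedra, where $B$ depends only on $b$.

  The connecting edges separate $\Gamma$, so the norm on $H^1(\Gamma)$
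  is the sum of the norms on the copies. On the hyperplane $\alpha_b=1$
  we thus have
  \[
    \nu(\lambda_1,\dots,\lambda_{b-1},1)
    =(2^k-1)+\sum_{i<b}\big(f(\lambda_i)+(2^k-1)|\lambda_i|\big).
  \]
  Let $p$ be a point of this hyperplane where every $\lambda_i$ is a
  corner of $f$. All the summands are convex, so $\nu$ has a corner at
  $p$ along every line in the hyperplane through $p$. On the other hand,
  $p$ lies in the cone on some open face of the unit ball, and $\nu$ is
  linear on that cone. If the face had positive dimension, the cone
  would contain an open segment through $p$ within the hyperplane. So
  the face is a vertex.

  Distinct points $p$ lie on distinct rays, so the ball has at least
  \[
    (2^{m^2}-1)^{b-1}\geq2^{(b-1)(m^2-1)}
  \]
  vertices. Given $t$, take $m=\lfloor\frac18\log_2(t/B)\rfloor$. Then
  $M$ has at most $t$ tetrahedra, and $m^2-1\geq(\log_2t)^2/65$ once $t$
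  is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
  Attach a path with $bk$ new vertices to one vertex of $\Gamma$, and
  add a loop at each new vertex. Label the loops $\ell_{i,h}$ for
  $1\leq i\leq b$ and $0\leq h<k$. The new graph $\Gamma'$ has degrees
  at most $8$. A cochain can be made to vanish on the path by adding a
  coboundary, without changing its other values. Thus for
  $\phi\in H^1(\Gamma')$,
  \begin{equation}\label{eq:sum}
    \onenorm{\phi}=\onenorm{\phi|_\Gamma}+\sum_{i,h}|\phi(\ell_{i,h})|.
  \end{equation}
  Choose a basis of $H_1(\Gamma)$ consisting of embedded circles
  $\gamma_j$. As $|a_i(\gamma_j)|<2^k$, we can write
  $a_i(\gamma_j)=\sum_{h=0}^{k-1}\epsilon_{ijh}2^h$ with
  $\epsilon_{ijh}\in\{-1,0,1\}$. Let $y_1,\dots,y_q$ be the 1-cycles
  \[
    \ell_{i,h+1}-2\ell_{i,h}\quad(h<k-1)
    \qquad\text{and}\qquad
    \gamma_j-\sum_{i,h}\epsilon_{ijh}\ell_{i,h}.
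  \]
  Here $1\leq q\leq E+bk$. Let $H\subset H^1(\Gamma')$ be their
  annihilator, and put $\alpha_i=\phi(\ell_{i,0})$. Then $\phi\in H$
  exactly when $\phi(\ell_{i,h})=2^h\alpha_i$ and
  $\phi|_\Gamma=[\sum\alpha_ia_i]$. So the $\alpha_i$ are coordinates on
  $H$, and in them (\ref{eq:sum}) becomes (\ref{eq:cut}).

  Each $y_j$ is represented by a closed path running over every edge at
  least twice and at most four times. To see this, take each edge $e$
  once in each direction, together with $|y_j(e)|\leq2$ more copies
  directed according to the sign of $y_j(e)$. This directed graph is
  connected and balanced at every vertex, so it has an Euler circuit.

  To keep the valence bounded, we attach the corresponding 2-cells to
  different copies of $\Gamma'$. Give $\Gamma'\times[1,q]$ the product
  cell structure, with the interval divided at the integers. Form $Z$ by
  attaching a 2-cell along the path for $y_j$ in $\Gamma'\times\{j\}$,
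  for each $j$. Vertices have degree at most $10$, horizontal edges are
  traversed at most $6$ times, and vertical edges at most $8$ times. The
  number of vertices is at most $q(E+1+bk)$.

  Restriction to any copy of $\Gamma'$ identifies $H^1(Z)$ with $H$. A
  cocycle on $Z$ representing $\phi\in H$ has size at least
  $\onenorm{\phi}$ on each of the $q$ copies. Conversely, a minimizing
  cochain on $\Gamma'$ pulls back to a cocycle on $Z$ vanishing on the
  vertical edges. So the norm on $H^1(Z)$ is $q\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:realize}}

We build $M$ in two stages: a manifold with boundary modeled on the
edges and 2-cells of $Z$, and then a cap for each vertex.

\subsection{The construction}

Set $\kappa=2D$. Replace every 2-cell of $Z$ by two copies of itself,
which changes neither the cocycles nor the norm. Each edge $e$ now
occurs an even number $d(e)\leq\kappa$ of times in the attaching paths.
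For each even $d$ with $0\leq d\leq\kappa$, fix a compact connected
surface $P^d$ with $d$ boundary circles and $\chi(P^d)=-\kappa$.
Parameterize each boundary circle by $S^1=\R/\Z$, respecting its
orientation.

For each edge $e$, take a \emph{page} $P_e\times[0,1]$, where $P_e$ is a
copy of $P^{d(e)}$. Think of $0$ as the tail of $e$ and $1$ as its head.
Match the boundary circles of $P_e$ bijectively with the occurrences of
$e$ in the attaching paths.

For each 2-cell, with attaching path
$e_1^{\epsilon_1}\cdots e_k^{\epsilon_k}$, take a \emph{binding}
$S^1\times\Delta$, where $\Delta$ is a $2k$-gon. Let $s_1,\dots,s_k$ be
every other side of $\Delta$, in cyclic order, each parameterized by
$[0,1]$ in the direction of $\partial\Delta$. If
$\gamma\subset\partial P_{e_j}$ is the circle matched with the $j$th
letter of the path, glue $S^1\times s_j$ to $\gamma\times[0,1]$ by
\[
  (\theta,u)\mapsto(\theta,u)\ \text{ if $\epsilon_j=1$,}\qquad
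  (\theta,u)\mapsto(-\theta,1-u)\ \text{ if $\epsilon_j=-1$.}
\]
Both maps reverse the boundary orientations induced by the product
orientations. The result is therefore a compact oriented 3-manifold $N$,
possibly disconnected. It is a book of $I$-bundles in the sense of
Culler and Shalen \cite{CS}.

The boundary of $N$ is a disjoint union of closed surfaces $S_v$, one
for each vertex $v$ of $Z$. Here $S_v$ consists of the ends of the pages
at $v$, joined by the annuli $S^1\times s$ where $s$ is an unglued side
of some $\Delta$ corresponding to a visit to $v$. It may be
disconnected, and each component has negative Euler characteristic. Thus
$S_v$ is made from at most $D$ surfaces $\pm P^d$ by joining their
boundary circles in pairs with annuli, each end being attached by
$\theta\mapsto\pm\theta$. We call this combinatorial data the
\emph{type} of $v$, and identify $S_v$ with a fixed model surface of its
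type. For a given $D$ there are finitely many types.

We need three lemmas about $N$. Below, $1_v$ is the 0-cochain equal to
$1$ at $v$ and $0$ elsewhere.

\begin{lemma}\label{lem:book}
  \leavevmode
  \begin{enumerate}[(a)]
  \item There is an identification of $H_2(N)$ with the space of
    1-cocycles on $Z$, under which $[S_v]=\delta1_v$.
  \item Each integral cocycle $z$ is represented by an embedded closed
    surface $F\subset N$ with $\chi_-(F)=\kappa|z|_1$.
  \item Each component of $N$ is irreducible, has incompressible
    boundary, and has no $\Z^2$ in its fundamental group.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bundles}
  For each type, there is a finite nonempty list of flat bundles over
  the model surface, each of total Euler number zero, with the following
  property. For every $Z$ and every unit flow $x$ on $Z$, there is a
  flat bundle $\xi_x$ over $N$ whose restriction to each $S_v$ is on the
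  list for its type, and for which
  \[
    \pair{\eu(\xi_x),z}=\kappa\pair{z,x}
    \quad\text{for all $z\in H_2(N)$.}
  \]
\end{lemma}

By a \emph{cap} we mean a compact connected 3-manifold together with an
orientation-reversing identification of its boundary with one of the
model surfaces.

\begin{lemma}\label{lem:caps}
  There is a finite set of caps, depending only on $D$ and all
  hyperbolic with totally geodesic boundary, with the following
  property. For every $Z$, one can glue a copy $C_v$ of one of them to
  each $S_v$ so that in the resulting closed manifold $M$:
  \begin{enumerate}[(a)]
  \item Every $\xi_x$ extends to a flat bundle over $M$.
  \item Every map $H_1(C_v)\to H_1(M)$ is zero.
  \end{enumerate}
\end{lemma}

We show that this $M$ has the required properties, and afterwards return
to the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
  The manifold $M$ is connected because $Z$ and the caps are. Each $S_v$
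  bounds in $M$, so by Lemma~\ref{lem:book}(a) the inclusion of $N$
  induces a map
  \[
    \iota\colon H^1(Z)\to H_2(M)\cong H^1(M).
  \]
  By Lemma~\ref{lem:caps}(b), every class in $H^1(M)$ vanishes on all
  the caps. It therefore comes from
  $H^1(M,\bigcup C_v)\cong H^1(N,\partial N)\cong H_2(N)$, and $\iota$
  is onto.

  Lemma~\ref{lem:book}(b) gives $\thnorm{\iota[z]}\leq\kappa|z|_1$ for
  integral cocycles, and hence for all cocycles by homogeneity and
  continuity. In the other direction, applying (\ref{eq:MW}) to the
  extension of $\xi_x$ gives $\thnorm{\iota[z]}\geq\kappa\pair{z,x}$ for
  every unit flow $x$. With Lemma~\ref{lem:dual}, these bounds show that
  \[
    \thnorm{\iota(\phi)}=\kappa\onenorm{\phi}
    \quad\text{for all $\phi\in H^1(Z)$.}
  \]
  In particular, $\iota$ is injective.

  Next we check that $M$ is hyperbolic. The surface $\partial N$ cuts
  $M$ into irreducible pieces with incompressible boundary, so $M$ is
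  irreducible and Haken. Suppose $T$ is an incompressible torus,
  isotoped to meet $\partial N$ in as few curves as possible. These
  curves are essential in $T$. If there are any, then $T$ meets some cap
  in an incompressible annulus. The caps are acylindrical, so this
  annulus is boundary parallel, which contradicts minimality. Hence $T$
  lies in $N$ or in a cap, which is impossible since none of their
  fundamental groups contains $\Z^2$. Also, $M$ is not Seifert fibered,
  as otherwise $\partial N$ would be isotopic to a horizontal surface
  and the caps would be $I$-bundles. Thus $M$ is hyperbolic by
  Thurston's hyperbolization theorem for Haken manifolds \cite{Thu82}.

  It remains to triangulate $M$. Give $S^1$ the vertices $0$ and
  $\pm1/3$, and fix a triangulation of each $P^d$ extending this on its
  boundary. The product cell structures on the pages and bindings then
  agree, and barycentric subdivision triangulates $N$. A page
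  contributes a bounded number of tetrahedra, and a binding contributes
  $O(k)$, where $k$ is the length of its attaching path. There are at
  most $DV$ edges, and the attaching paths have total length at most
  $\kappa DV$. The induced triangulation of $S_v$ depends only on its
  type. Extend it once and for all over each of the finitely many caps,
  with the boundary a full subcomplex. This triangulates $M$ with at
  most $A_DV$ tetrahedra.
\end{proof}

\subsection{Surfaces and bundles}

\begin{proof}[Proof of Lemma~\ref{lem:book}]
  Let $B$ be the union of the bindings. The group $H_2(N,B)$ has a basis
  given by the classes $[P_e,\partial P_e]$, so it is the space of
  1-cochains on $Z$. Similarly, $H_1(B)$ is the space of 2-cochains. The
  $j$th circle attached to a binding has degree $\epsilon_j$ there, so
  the boundary map $H_2(N,B)\to H_1(B)$ is $\delta$. Since $H_2(B)=0$,
  its kernel is $H_2(N)$. The surface $S_v$ contains $+P_e$ for each
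  edge with head $v$ and $-P_e$ for each edge with tail $v$. Thus
  $[S_v]=\delta1_v$, proving (a).

  For (b), place $|z(e)|$ parallel copies of $P_e$ in each page,
  oriented according to the sign of $z(e)$. These meet a binding in
  circles lying over finitely many points of $\partial\Delta$. Give the
  points on $s_j$ the sign of $\epsilon_jz(e_j)$. As $z$ is a cocycle,
  the signs sum to zero. By repeatedly joining adjacent points of
  opposite sign, we can pair off all the points by disjoint arcs in
  $\Delta$. Adding the products of these arcs with $S^1$ gives a closed
  oriented embedded surface $F$ in the class $z$. Every component
  contains some $P_e$ and has negative Euler characteristic, so
  $\chi_-(F)=\kappa|z|_1$.

  For (c), the pages and bindings are irreducible and are glued along
  incompressible annuli, so $N$ is irreducible. Collapsing the factors
  $[0,1]$ and $\Delta$ gives a homotopy equivalence from $N$ to a
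  complex $Y$, made of the surfaces $P_e$ and one circle for each
  binding. Give each $P_e$ a hyperbolic metric with geodesic boundary
  circles of length $1$, parameterized by arclength. Near its circles,
  $Y$ is modeled on hyperbolic half-planes glued along a common
  geodesic, so it is locally $\mathrm{CAT}(-1)$ \cite[II.11.3]{BH}.
  Hence its fundamental groups contain no $\Z^2$ \cite[II.7.1]{BH}.

  Collapsing the annuli in a component of $\partial N$ gives a closed
  hyperbolic surface mapping to $Y$. Along each collapsed annulus, the
  two sides map to different half-planes, since they come from different
  sides $s_j$ and $s_{j+1}$ of a polygon. This is where we use that
  attaching paths have length at least two. The map is thus locally an
  isometric embedding, and so it is $\pi_1$-injective
  \cite[II.4.14]{BH}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bundles}]
  Let $\zeta$ be the flat bundle over $S^1$ whose holonomy is a
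  hyperbolic element of $\PSL_2\R$ with translation length $1$, acting
  on $\partial\mathbb{H}^2$. All such elements are conjugate in
  $\PSL_2\R$. In particular, the pullback of $\zeta$ by
  $\theta\mapsto-\theta$ is isomorphic to $\zeta$. The two fixed points
  give the two flat sections of $\zeta$. These are disjoint and hence
  homotopic, so $\zeta$ has a preferred homotopy class of sections,
  preserved by all isomorphisms of flat bundles. Relative Euler numbers
  below are taken with respect to this class, and so they add under
  gluing.

  Consider a hyperbolic pair of pants with geodesic boundary circles of
  length $1$. Its holonomy gives a flat bundle restricting to $\zeta$ on
  each boundary circle. As a circle bundle this is the unit tangent
  bundle, and the vectors tangent to the boundary form flat sections. By
  the Poincar\'e--Hopf theorem, the relative Euler number is $-1$.
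  Conjugating the holonomy by a reflection gives a second such bundle,
  with relative Euler number $+1$.

  The surface $P^d$ is a union of $\kappa$ pairs of pants, and $\kappa$
  is even. Using one sign on all of them, or each sign on half of them,
  we get for each $\tau\in\{-1,0,1\}$ a flat bundle $\xi^{d,\tau}$ over
  $P^d$ with relative Euler number $\kappa\tau$. Fix these bundles. For
  each boundary circle and each sign, also fix an isomorphism of $\zeta$
  with the pullback of $\xi^{d,\tau}$ by $\theta\mapsto\pm\theta$.

  Given a unit flow $x$, put $\xi^{d(e),x(e)}\times[0,1]$ over the page
  of $e$ and $\zeta\times\Delta$ over each binding. Gluing by the fixed
  isomorphisms defines $\xi_x$. A flat section over $B$ lifts
  $\eu(\xi_x)$ to a class in $H^2(N,B)$ taking the value $\kappa x(e)$
  on $[P_e,\partial P_e]$. This gives the stated formula.

  The restriction of $\xi_x$ to $S_v$ is determined by the type of $v$
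  and the labels $\tau$ on its pieces $\pm P^d$. Its total Euler number
  is $\kappa\pair{\delta1_v,x}=0$, since $x$ is a cycle. We may
  therefore take the list for a type to consist of the bundles from all
  labelings with total Euler number zero. There are at most $3^D$ of
  these, and the zero labeling is one.
\end{proof}

\subsection{Building the caps}

We use three known results.
\begin{enumerate}[(i)]
\item The group $G=\Homeo^+(S^1)$ is simple; see \cite[\S 4]{Ghys}.
\item The Euler class gives an isomorphism $H_2(G;\Z)\to\Z$. This is a
  case of the theorem of Mather and Thurston \cite{Mather,Thu74}; see
  also \cite{McDuff}.
\item Let $C$ be a compact connected 3-manifold with nonempty boundary,
  all of whose boundary components have genus at least two. Then there
  is a null-homotopic knot $J\subset C$ and an integer $n$ so that $1/n$
  surgery on $J$ gives a hyperbolic manifold with totally geodesic
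  boundary.
\end{enumerate}
For (iii), Myers \cite[Theorem 1.1]{Myers} shows that any knot in $C$ is
homotopic to one whose exterior is irreducible, boundary irreducible,
atoroidal, and anannular. One then applies Thurston's hyperbolization
and Dehn surgery theorems \cite{Thu82} to the double of that exterior
along $\partial C$.

We also use the following observation. If a flat bundle has trivial
holonomy along a knot, then it is trivial over a tubular neighborhood.
Its restriction to the exterior therefore extends over \emph{any} Dehn
surgery on that knot. The next lemma provides a large supply of such
knots.

\begin{lemma}\label{lem:extend}
  Let $\xi_1,\dots,\xi_r$ be flat bundles over a closed surface $S$,
  each of total Euler number zero. Then there is a compact connected
  3-manifold $C$ with $\partial C=-S$, an extension of each $\xi_i$ over
  $C$, and a link $L\subset C$ whose components span $H_1(C)$ and have
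  trivial holonomy in all of these extensions.
\end{lemma}

\begin{proof}
  The bundles are classified by a map $S\to B(G^r)$. By (i) we have
  $H_1(G;\Z)=0$. The K\"unneth formula and (ii) then show that the $r$
  Euler classes identify $H_2(G^r;\Z)$ with $\Z^r$. So $[S]$ maps to
  zero. Oriented bordism agrees with integral homology in degree two,
  and hence the map extends over a compact 3-manifold $C$ with boundary
  $-S$. Taking the connected sum of the components makes $C$ connected.
  Let $\rho\colon\pi_1C\to G^r$ be the holonomy.

  The elements of finite order in $G$ generate a nontrivial normal
  subgroup, which is all of $G$ by (i). So $G^r$ is generated by
  elements of finite order too. The image of $\rho$ is finitely
  generated, and thus lies in a subgroup $H$ generated by finitely many
  elements $g_1,\dots,g_s$ of finite order. Replace $C$ by its connected
  sum with $s$ copies of $S^1\times S^2$, and send the new generators of
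  $\pi_1C$ to the $g_i$. This does not affect the bundles over the
  boundary, and now $\rho$ maps onto $H$. We get an exact sequence
  \[
    \ker\rho\to H_1(C;\Z)\to H_1(H;\Z)\to0.
  \]
  Since $H_1(H;\Z)$ is finite, finitely many elements of $\ker\rho$ span
  $H_1(C)$ over $\R$. Let $L$ be a link representing them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
  For each type, apply Lemma~\ref{lem:extend} to the list from
  Lemma~\ref{lem:bundles}. This gives a cap $C^0$ and a link
  $L\subset C^0$, for which we fix a framing. For each sublink $L'$ of
  $L$, possibly empty, let $C^1$ be the result of surgery on $L'$. Then
  choose a knot $J\subset C^1$ and a surgery on it as in (iii). The
  manifolds so obtained form our finite set of caps. All the surgeries
  are along knots with trivial holonomy, so every bundle on the list
  extends over every cap of that type. Thus (a) holds no matter which
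  sublinks are used.

  It remains to choose the sublinks so that (b) holds. Let $M^0$ be the
  union of $N$ with the caps $C^0_v$, and let $U\subset H_1(M^0)$ be the
  sum of the images of the groups $H_1(C^0_v)$. The components of the
  links $L_v$ span $U$. Choose sublinks $L'_v$ whose components together
  form a basis of $U$. Let $X$ be their exterior in $M^0$, and let $M^1$
  be the result of surgery on them.

  By Poincar\'e duality, for each chosen component there is a closed
  surface having nonzero intersection number with it and zero
  intersection number with the others. Hence all the meridians vanish in
  $H_1(X)$, and $H_1(X)\to H_1(M^0)$ is an isomorphism. Under this
  isomorphism the framing curves give our basis of $U$, so the kernel of
  $H_1(X)\to H_1(M^1)$ is $U$. Any loop in $C^1_v$ can be pushed into
  $C^0_v\cap X$, where it represents an element of $U$. Therefore each
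  map $H_1(C^1_v)\to H_1(M^1)$ is zero.

  Finally, $M$ is obtained from $M^1$ by surgeries of the form $1/n$ on
  the knots $J_v$. Let $X'$ be the exterior of these knots. The
  longitude of $J_v$ bounds a surface in $C^1_v\cap X'$, so each surgery
  curve is homologous in $X'$ to the corresponding meridian. The maps
  from $H_1(X')$ to $H_1(M^1)$ and to $H_1(M)$ thus have the same
  kernel. Any loop in the final cap $C_v$ can be pushed into
  $C^1_v\cap X'$, and so lies in this kernel. This proves (b).
\end{proof}

\begin{thebibliography}{Thu86}

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of
  non-positive curvature}, Springer, 1999.

\bibitem[BD]{BD} J.~Brock and N.~Dunfield, Norms on the cohomology of
  hyperbolic 3-manifolds, \emph{Invent. Math.} 210 (2017), 531--558.

\bibitem[Car]{Car} P.~Carstensen, \emph{The complexity of some problems
  in parametric linear and combinatorial programming}, PhD thesis,
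  University of Michigan, 1983.

\bibitem[Cig]{Cig} A.~Cigna, The Thurston norm of graph manifolds,
  arXiv:2412.03437.

\bibitem[CT]{CT} D.~Cooper and S.~Tillmann, The Thurston norm via normal
  surfaces, \emph{Pacific J. Math.} 239 (2009), 1--15.

\bibitem[CD]{CD} M.~Cossarini and P.~Dehornoy, Intersection norms on
  surfaces and Birkhoff cross sections, arXiv:1604.06688.

\bibitem[CS]{CS} M.~Culler and P.~Shalen, Volumes of hyperbolic Haken
  manifolds, I, \emph{Invent. Math.} 118 (1994), 285--329.

\bibitem[GR]{GR} K.~Gajjar and J.~Radhakrishnan, Parametric shortest
  paths in planar graphs, \emph{Proc. 60th IEEE FOCS} (2019);
  arXiv:1811.05115.

\bibitem[Ghy]{Ghys} \'E.~Ghys, Groups acting on the circle,
  \emph{Enseign. Math.} 47 (2001), 329--407.

\bibitem[LY]{LY} M.~Lackenby and M.~Yazdi, The computational complexity
  of knot genus in a fixed 3-manifold, \emph{Proc. London Math. Soc.}
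  126 (2023); arXiv:2004.01471.

\bibitem[Mat]{Mather} J.~Mather, The vanishing of the homology of
  certain groups of homeomorphisms, \emph{Topology} 10 (1971), 297--298.

\bibitem[McD]{McDuff} D.~McDuff, The homology of some groups of
  diffeomorphisms, \emph{Comment. Math. Helv.} 55 (1980), 97--129.

\bibitem[MS]{MS} K.~Mulmuley and P.~Shah, A lower bound for the shortest
  path problem, \emph{J. Comput. System Sci.} 63 (2001), 253--267.

\bibitem[Mye]{Myers} R.~Myers, Excellent 1-manifolds in compact
  3-manifolds, \emph{Topology Appl.} 49 (1993), 115--127.

\bibitem[San]{Sane} A.~K.~Sane, On dual unit balls of Thurston norms,
  arXiv:2004.04407.

\bibitem[Thu74]{Thu74} W.~Thurston, Foliations and groups of
  diffeomorphisms, \emph{Bull. Amer. Math. Soc.} 80 (1974), 304--307.

\bibitem[Thu82]{Thu82} W.~Thurston, Three-dimensional manifolds,
  Kleinian groups and hyperbolic geometry, \emph{Bull. Amer. Math. Soc.}
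  6 (1982), 357--381.

\bibitem[Thu86]{Thu86} W.~Thurston, A norm for the homology of
  3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986), no.~339, 99--130.

\bibitem[Woo]{Wood} J.~Wood, Bundles with totally disconnected structure
  group, \emph{Comment. Math. Helv.} 46 (1971), 257--273.

\end{thebibliography}

\end{document}
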